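\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\Par}{\mathscr P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

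\begin{document}

\title[Zero-cycles on Fano varieties of Picard rank one]{Zero-cycles on Fano varieties of Picard rank one\\ and the Clifford invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth quadrics satisfy the Hasse principle, and the same is expected of all smooth Fano complete intersections of dimension at least three. We show that for Fano varieties of geometric Picard rank one the principle fails in arbitrarily large dimension, even for zero-cycles of degree one. In each dimension divisible by four we construct such a variety, over a suitable number field, that has points over all completions and no closed point of odd degree. The obstruction comes from the even Clifford algebra of a ternary quadratic form.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Hasse and Minkowski, a smooth quadric over a number field $K$ has a rational point as soon as it has a point over every completion. The same holds for all projective homogeneous varieties under connected linear groups \cite{harder}. Over $\Q$, it holds for smooth hypersurfaces whose dimension is large compared to the degree \cite{birch} and for almost all Fano hypersurfaces of dimension at least three \cite{bbs}.

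Colliot-Th\'el\`ene conjectures that the Brauer--Manin obstruction explains every failure of the Hasse principle on a smooth Fano variety $X$. If $\Pic(X_{\overline K})=\Z$, then the algebraic Brauer classes on $X$ are constant. If $X$ is a complete intersection of dimension at least three, then all Brauer classes are constant \cite[Appendix~A]{pv}. It is therefore natural to ask whether smooth Fano varieties of geometric Picard rank one satisfy the Hasse principle, at least in large dimension, or at least in its weaker form for zero-cycles of degree one. Our main result gives a negative answer with both of these concessions made.

\begin{theoremintro}\label{thm:main}
Let $n$ be a positive multiple of $4$. There exist a number field $K$ of odd degree and a smooth Fano variety $X$ of dimension $n$ over $K$ such that:
\begin{enumerate}
\item $\Pic(X_{\overline K})$ is generated by the canonical class;
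\item $X(K_w)\neq\varnothing$ for every place $w$ of $K$;
\item every closed point of $X$ has even degree over $K$.
\end{enumerate}
If Schinzel's Hypothesis H holds, then one can take $K=\Q$.
\end{theoremintro}

Only the last sentence is conditional. In the unconditional statement, the field $K$ is produced by the proof and depends on $n$.

The varieties (see \S\ref{sec:fano}) are complete intersections in a quotient of an affine space by $\SO_3\times\Gm$. They carry a ternary quadratic form of trivial determinant, whose even Clifford algebra defines a Brauer class $\alpha$. In \S\ref{sec:local} we find a condition on the reduction that forces $\alpha$ to vanish at all $p$-adic points (Theorem~\ref{thm:finite}), and an open set of real equations for which $\alpha$ is nonzero at all real points (Theorem~\ref{thm:real}). The difficulty is to meet both requirements, since a general choice of equations has bad primes at which $\alpha$ is not controlled. In \S\ref{sec:global} we join the real open set to one system of equations that is admissible modulo every prime, and then select a closed point of odd degree on the resulting curve.

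\medskip
\noindent\textbf{History.}
The first transcendental obstruction to the Hasse principle was found by Harari \cite{harari}, on a conic bundle. Hassett and V\'arilly-Alvarado \cite{hva} found one on K3 surfaces of geometric Picard rank one. As in their work, our obstruction is concentrated at the real places, where it expresses the definiteness of a quadratic form. The first smooth complex Fano varieties with nonzero Brauer group were constructed by Ottem and Rennemo \cite{or}, as linear sections of a quotient by the identity component of $\mathbf{GO}_4$. The construction in \S\ref{sec:fano} is a variant of theirs, with ternary forms in place of quaternary ones and with additional coordinates of weight one. The use of real and complex polynomial multiplication as a source of nonsingular symmetric bilinear maps is due to Hopf \cite{hopf}. Our choice of a closed point follows a device of Salberger \cite{salberger}, and the use of Hypothesis H in such problems goes back to Colliot-Th\'el\`ene and Sansuc \cite{cts}.

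\section{Ternary forms and Fano varieties}\label{sec:fano}

Fix an even integer $m\geq4$, and put $c=2m-1$ and $n=2m-4$. Throughout, $q$ is a quadratic form in variables $v_0,\dots,v_{m-1}$, the letters $\ell,\ell',\ell_i$ denote linear forms in these variables, and $x=(x_0,\dots,x_{m-2})$.

\subsection{Pairs and parameters}

We regard a nonzero pair $(x,q)$ as a point of the weighted projective space $\PP$ in which the $x_i$ have weight $1$ and the coefficients of $q$ have weight $2$.

\begin{defin}\label{def:special}
A nonzero pair $(x,q)$ over a field $F$ is \textsl{special} if, over $\overline F$, either $q$ is the square of a linear form (possibly zero), or $x=0$ and $q$ is a product of two linear forms. A special pair is \textsl{split} if one of the following holds, with linear forms defined over $F$:
\begin{enumerate}
\item $x\neq0$ and $q=-\ell^2$ with $\ell\neq0$;
\item $x=0$ and $q=\ell\ell'$ with $\ell,\ell'$ linearly independent.
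\end{enumerate}
\end{defin}

Both notions depend only on the point of $\PP(F)$. The special pairs form a closed subset of $\PP$ over $\Z$, namely the union of the images of $\PP^{2m-2}$ and of $\PP^{m-1}\times\PP^{m-1}$. Its fibers have dimension $c-1$.

A \textsl{parameter} $P=(\beta,\gamma)$ consists of a $c$-tuple $\beta$ of linear forms in the coefficients of $q$ and a $c$-tuple $\gamma$ of quadratic forms in $x$. The parameters form an affine space $\Par$ over $\Z$. A \textsl{solution} of $P$ is a point of $\PP$ satisfying
\begin{equation}\label{eq:X}
\beta(q)=\gamma(x).
\end{equation}

\subsection{Complete intersections}

Let $k$ be a field of characteristic zero. Let $e=t_1t_2-t_3^2$, the isotropic ternary form of determinant $1\in k^\times/k^{\times2}$. The group $G=\SO(e)\times\Gm$ acts on the affine space
$$
A=\Hom(k^m,k^3)\times\mathbb A^{m-1}
$$
by $(g,\lambda)\cdot(f,x)=(\lambda gf,\lambda x)$. Put $q=e\circ f$ and
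$$
W=\Proj k[A]^{\SO(e)}.
$$
By the first fundamental theorem of invariant theory, the invariant ring is generated by the $x_i$, the coefficients of $q$, and the $3\times3$ minors of $f$. The squares of these minors are polynomials in $q$, so $(x,q)$ defines a finite morphism $W\to\PP$. The variety $W$ is normal, and it is Cohen--Macaulay by the Hochster--Roberts theorem \cite{hr}. Let $W^\circ\subset W$ and $A^\circ\subset A$ be the open sets where $(x,q)$ is nonzero and not special.

\begin{prop}\label{prop:W}
The map $A^\circ\to W^\circ$ is a $G$-torsor. The variety $W^\circ$ is smooth of dimension $4m-5$, we have $\Cl(W)=\Pic(W^\circ)=\Z\,\OO(1)$, and $\omega_{W^\circ}\cong\OO(1-4m)$.
\end{prop}

\begin{proof}
On $A^\circ$, the rank of $q$ is at least $2$, and it is $3$ if $x=0$. Suppose that $(g,\lambda)$ fixes $(f,x)\in A^\circ$. Then $\lambda^2=1$, because $q\neq0$. If $x\neq0$, then $\lambda=1$. If $x=0$, then $f$ is surjective, so $g=\lambda^{-1}$, and $\det g=1$ again gives $\lambda=1$. Thus $g$ fixes a nondegenerate plane pointwise, and $g=1$. So $A^\circ\to W^\circ$ is a good quotient with trivial stabilizers, hence a torsor by Luna's slice theorem.

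If $q$ has rank at most $1$, then the image of $f$ lies in the orthogonal complement of an isotropic line. Such maps $f$ form a family of dimension $2m+1$. Hence $A\smallsetminus A^\circ$ has codimension at least $m-1\geq 2$, and $\Pic(W^\circ)$ is the character group of $G$, which is $\Z$. The complement $W\smallsetminus W^\circ$ has dimension $2m-2\leq\dim W-2$. Finally, the volume form of $A$ has weight $4m-1$, and $G$ acts trivially on the determinant of its Lie algebra.
\end{proof}

For $P\in\Par(k)$, let $X_P\subset W$ be the closed subscheme defined by \eqref{eq:X}. Let $X_P^{\sm}\subset X_P\cap W^\circ$ be the open set where the $c$ equations have independent differentials; this can be tested on $A^\circ$. We call $P$ \textsl{smooth} if $X_P=X_P^{\sm}$.

\begin{theorem}\label{thm:fano}
The smooth parameters form a dense open subset of $\Par_k$. If $P$ is smooth, then $X_P$ is a smooth Fano variety of dimension $n$ whose geometric Picard group is generated by the canonical class.
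\end{theorem}

\begin{proof}
We may assume that $k=\C$. The equations \eqref{eq:X} are $c$ arbitrary members of a base point free linear system of sections of the ample line bundle $\OO(2)$ on $W$. Since $\dim(W\smallsetminus W^\circ)<c$, the first claim follows from Bertini's theorem and the properness of $W$. For smooth $P$, the variety $X_P$ is connected of dimension $4m-5-c=n$, and adjunction gives $\omega_{X_P}\cong\OO(1-4m+2c)=\OO(-1)$.

By Ravindra--Srinivas \cite[Thm.~1]{rs}, if $Y$ is a normal complex projective variety of dimension at least $4$ and $D$ is a general member of an ample base point free linear system on $Y$, then $\Cl(Y)\to\Cl(D)$ is an isomorphism. Applying this $c$ times, we find a smooth $P$ with $\Pic(X_P)=\Z\,\OO(1)$. On a Fano manifold we have $\Pic=H^2(-,\Z)$, and the space of smooth parameters is connected. So the same holds for every smooth $P$.
\end{proof}

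We will also have to pass through singular members of the family.

\begin{prop}\label{prop:codim2}
There is a closed subset $Z\subset\Par_\Q$ of codimension at least $2$ such that every $P\in\Par(\overline\Q)$ outside $Z$ has the following properties.
\begin{enumerate}
\item There is at most one special solution of $P$, and it is split over $\overline\Q$.
\item The variety $X_P^{\sm}$ is nonempty and irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
The forms of degree $2$ embed $\PP$ in a projective space. Hence a point of $\PP$ imposes $c$ independent linear conditions on $P$, and two distinct points impose $2c$. Two special pairs depend on $2c-2$ parameters. The special pairs that are not split over $\overline\Q$ are those with $q=0$, or with $x=0$ and $q$ a square, and they depend on at most $m-1\leq c-2$ parameters. So (1) holds outside codimension $2$.

Partition $W^\circ$ into smooth locally closed subvarieties on each of which the finite map to projective space is unramified. Let $z$ lie in a piece of dimension $d$. The differentials of the members of our linear system that vanish at $z$ span a space of dimension at least $d$. So the condition $z\in X_P\smallsetminus X_P^{\sm}$ has codimension at least $c+\max(0,d-c+1)\geq d+1$ in $\Par$. The set of all such $(P,z)$ therefore has dimension less than $\dim\Par$. It follows that $X_P\smallsetminus X_P^{\sm}$ is finite for $P$ outside codimension $2$. In that case $X_P$ is a complete intersection of dimension $n$ in $W$. It is connected and Cohen--Macaulay with isolated singularities, hence normal and irreducible.
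\end{proof}

\begin{example}\label{ex:P0}
Identify $\Z^c$ with the polynomials in $t$ of degree at most $2m-2$, and write $x(t)=\sum x_it^i$. Define $P_0=(\beta_0,\gamma_0)\in\Par(\Z)$ by
$$
\beta_0(q)=q(1,t,\dots,t^{m-1}),\qquad \gamma_0(x)=t\,x(t)^2 .
$$
Then $P_0$ has no special solution over any field. Indeed, a product of nonzero polynomials is nonzero, and $t\,x(t)^2$ is not a square when $x\neq0$.

Moreover, $X_{P_0}^{\sm}(\Q)\neq\varnothing$. To see this, take $f=(v_0,v_{m-1},0)$ and $x(t)=t^{m/2-1}$. Then $q=v_0v_{m-1}$, the pair $(x,q)$ is not special, and both sides of \eqref{eq:X} equal $t^{m-1}$. Varying the first two components of $f$ shows that the image of the differential contains $t^{m-1}a+b$ for all polynomials $a,b$ of degree less than $m$. So the differential is surjective.
\end{example}

\subsection{The Clifford invariant}

The group $G$ acts through $\SO(e)$ on the even Clifford algebra $C_0(e)$. Twisting by the torsor $A^\circ\to W^\circ$ gives an Azumaya quaternion algebra on $W^\circ$. We call its class $\alpha\in\Br(W^\circ)$ the \textsl{Clifford invariant}.

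\begin{prop}\label{prop:alpha}
Let $z\in W^\circ(k)$. The image of $z$ in $\PP$ is represented by a pair $(x,q)$ over $k$ with $q=e'\circ f'$, where $e'$ is a ternary form of determinant $1$ over $k$ and $f':k^m\to k^3$ is linear, in such a way that $\alpha(z)=0$ if and only if $e'$ is isotropic. Conversely, every nonspecial pair of this shape is the image of a point of $W^\circ(k)$.
\end{prop}

\begin{proof}
Let $T\subset A^\circ$ be the fiber over $z$. By Hilbert's Theorem 90, the $\Gm$-torsor $T/\SO(e)$ has a $k$-point. Its preimage is an $\SO(e)$-torsor $T_0\cong T/\Gm$, on which $x$ and $q$ are constant. Let $e'$ be the twist of $e$ by $T_0$. It has determinant $1$, and the equivariant map $T_0\to\Hom(k^m,k^3)$ descends to the required $f'$. By construction $\alpha(z)=[C_0(e')]$, and a regular ternary form is isotropic exactly when its even Clifford algebra is split \cite[Chs.~III and V]{lam}.

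For the converse, choose an isometry $g$ from $e'$ to $e$ over $\overline k$. Since the two determinants agree modulo squares, we have $\det g\in k$. So all generating invariants of $(gf',x)$ lie in $k$.
\end{proof}

Note that we may replace $(x,q,f')$ by $(\lambda x,\lambda^2q,\lambda f')$ with $\lambda\in k^\times$ without changing $e'$.

\section{Local values of the Clifford invariant}\label{sec:local}

In this section, we give conditions on $P$ under which $\alpha$ is constant on the points of $X_P$ over a local field.

\subsection{Finite places}

\begin{theorem}\label{thm:finite}
Let $k$ be a finite extension of $\Q_p$, with ring of integers $O$ and residue field $F$, and let $P\in\Par(O)$. Assume that every special solution over $F$ of the reduction of $P$ is split, and that there is none if $p=2$. Then $\alpha$ vanishes at every $k$-point of $X_P\cap W^\circ$.
\end{theorem}

\begin{proof}
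Let $\pi$ be a uniformizer, and denote reduction modulo $\pi$ by a bar. Take $(x,q)$ and $e'$ as in Proposition~\ref{prop:alpha}. After scaling, $(x,q)$ is integral and $(\pi^{-1}x,\pi^{-2}q)$ is not. We show that $e'$ is isotropic in each of three cases.

Suppose first that $\bar q$ is not a scalar multiple of a square. Then the restriction $q_0$ of $q$ to some integral plane has unit discriminant. (If $p=2$, this uses that a form over $F$ with zero polar form is a square.) As $e'$ has determinant $1$, we get $e'\cong q_0\perp\langle a\rangle$ with $a\in O^\times$. A regular binary form over a finite field is universal, so $q_0$ represents $-a$ by Hensel's lemma.

Suppose next that $\bar q$ is a scalar multiple of a square and that $(\bar x,\bar q)\neq0$. Then $(\bar x,\bar q)$ is a special solution. Hence $p$ is odd and $\bar q=-\ell^2\neq0$. It follows that $q$, and so $e'$, represents $-1$. The orthogonal complement of $\langle-1\rangle$ in $e'$ has determinant $-1$, so it is a hyperbolic plane.

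In the remaining case, $\bar x=0$ and $q=\pi q'$ with $\bar q'\neq0$. Dividing \eqref{eq:X} by $\pi$ shows that $(0,\bar q')$ is a solution of the reduction. If it is special, then $\bar q'$ is a product of two independent linear forms over $F$. If not, then $\bar q'$ defines a cone (possibly with empty vertex) over a smooth quadric of positive dimension. Either way, $\bar q'$ has a nonsingular zero over $F$. It lifts to a zero $v$ of $q$ outside the radical, and $f'(v)$ is a nonzero isotropic vector of $e'$.
\end{proof}

\subsection{Real places}

Choose an $\R$-linear isomorphism $\ell\mapsto\ell(z)$ from the space of real linear forms onto the space of complex polynomials of degree less than $m/2$. Let $D\subset\C$ be the unit disc, with its area measure. Define a linear map on real quadratic forms by
$$
\beta_1(\ell\ell')=\Bigl(\ell(z)\ell'(z),\ \operatorname{Re}\int_D\ell(z)\overline{\ell'(z)}\Bigr)\in\C[z]_{\leq m-2}\times\R .
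$$
The target has real dimension $c$. Viewing $\R^c$ as a space of polynomials in $t$, as in Example~\ref{ex:P0}, let $\mu:\R^c\to\R$ be integration over $[-1,0]$. We identify the target of $\beta_1$ with $\R^c$ in such a way that its last coordinate becomes $\mu$.

\begin{prop}\label{prop:beta1}
The map $\beta_1$ has the following properties.
\begin{enumerate}
\item Every nonzero form in its kernel has at least two positive and at least two negative eigenvalues.
\item The map $(\ell_1,\ell_2)\mapsto\beta_1(\ell_1^2+\ell_2^2)$ is a submersion at some linearly independent pair.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it suffices to show that a form $q=\ell_0^2-\sum_{j\geq1}\ell_j^2$ in the kernel is zero. We have
$$
\ell_0(z)^2=\sum_{j\geq1}\ell_j(z)^2,\qquad \int_D|\ell_0(z)|^2=\int_D\sum_{j\geq1}|\ell_j(z)|^2 .
$$
If $\ell_0=0$, then all $\ell_j$ vanish. Otherwise, the first identity gives $|\ell_0(z)|^2\leq\sum|\ell_j(z)|^2$, and the second forces equality on all of $D$. By the case of equality in the triangle inequality, each rational function $\ell_j(z)/\ell_0(z)$ is real on an open set. It is therefore a real constant $r_j$. Then $\sum r_j^2=1$ and $q=0$.

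For (2), take $\ell_1(z)$ and $\ell_2(z)$ coprime of degree $m/2-1$, with $b=\operatorname{Im}\int_D\ell_1(z)\overline{\ell_2(z)}\neq0$. By coprimality, the differential maps onto the factor $\C[z]_{\leq m-2}$. It sends the tangent vector $(i\ell_2(z),-i\ell_1(z))$ to $(0,4b)$. So it is surjective.
\end{proof}

Fix a pair as in (2), and put
$$
q_1=\ell_1^2+\ell_2^2,\qquad y=\beta_1(q_1),\qquad P_1=(\beta_1,|x|^2y)\in\Par(\R),
$$
where $|x|^2=\sum x_i^2$.

\begin{theorem}\label{thm:real}
There is an open neighborhood $\Omega\subset\Par(\R)$ of $P_1$ such that, for all $P\in\Omega$, the set $X_P^{\sm}(\R)$ is nonempty and $\alpha$ is nonzero at each of its points.
\end{theorem}

\begin{proof}
For $|x|=1$, the pair $(x,q_1)$ is a nonspecial solution of $P_1$. It comes from a real point of $W^\circ$ by Proposition~\ref{prop:alpha}, applied with $e'=\langle1,1,1\rangle$. This point lies in $X_{P_1}^{\sm}$ by Proposition~\ref{prop:beta1}(2). By the implicit function theorem, $X_P^{\sm}(\R)\neq\varnothing$ for $P$ near $P_1$.

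Proposition~\ref{prop:beta1}(2) also shows that $\beta_1$ is surjective, and that $y-\varepsilon\beta_1(\sum v_i^2)$ is the image of a positive semidefinite form for small $\varepsilon>0$. So $y$ is the image of a positive definite form. By the compactness of unit spheres, the following hold for all $P=(\beta,\gamma)$ near $P_1$: every nonzero form in $\ker\beta$ is positive definite on some plane, and for each real $x\neq0$ we have $\gamma(x)=\beta(Q_x)$ with $Q_x$ positive definite.

Let $(x,q)$ be a real solution of such a $P$. If $x=0$, then $q$ is a nonzero form in $\ker\beta$. If $x\neq0$, then $q\in Q_x+\ker\beta$. In both cases $q$ is positive definite on a plane. The same is then true of the form $e'$ in Proposition~\ref{prop:alpha}. Having positive determinant, $e'$ is definite.
\end{proof}

\subsection{A path of real parameters}

Let $B\subset\Par(\R)$ be the set of parameters such that $\beta(\ell^2)=\gamma(x)$ for some real $(x,\ell)\neq0$, or $\beta(\ell^2+\ell'^2)=0$ for some real $(\ell,\ell')\neq0$. This set is closed. If $P\notin B$, then every real special solution of $P$ is split.

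\begin{prop}\label{prop:path}
The parameters $P_0$ and $P_1$ are joined by a path in $\Par(\R)\smallsetminus B$.
\end{prop}

\begin{proof}
Consider the parameters with $\mu(\beta(\ell^2))>0$ for all $\ell\neq0$ and $\mu(\gamma(x))<0$ for all $x\neq0$. They form a convex set disjoint from $B$, which contains $P_0$ and $(\beta_1,-|x|^2y)$.

The cone $\Gamma=\{\beta_1(\ell^2)\}\subset\R^c$ is closed and semialgebraic of dimension at most $m\leq c-2$, so its complement is path connected. We have $-y\notin\Gamma$ because $\mu(y)>0$. We have $y\notin\Gamma$ by Proposition~\ref{prop:beta1}(1), because $q_1-\ell^2$ is nonzero and has at most one negative eigenvalue. Join $-y$ to $y$ by a path $y_s$ outside $\Gamma$. Then the path $(\beta_1,|x|^2y_s)$ avoids $B$.
\end{proof}

\section{Failure of the Hasse principle}\label{sec:global}

We now prove Theorem~\ref{thm:main}.

\subsection{A curve of parameters}

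For a polynomial map $P:\mathbb A^1\to\Par$ of degree at most $h$, let $P(\infty)$ denote the coefficient of degree $h$. Since $X_P$ is unchanged when $P$ is scaled, the $X_{P(u)}$ form a family over $\PP^1$.

\begin{prop}\label{prop:curve}
For large $h$, there is such a map, defined over $\Q$, with the following properties.
\begin{enumerate}
\item $P(0)=P_0$, $P(1)\in\Omega$, and $P([0,1])\cap B=\varnothing$.
\item $P(1)$ and $P(\infty)$ are smooth, and $P(u)\notin Z$ for all $u\neq0$ in $\PP^1(\overline\Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Work in the affine space of maps with $P(0)=P_0$. Condition (1) is open in the real topology. For large $h$ it can be satisfied, by Proposition~\ref{prop:path} and Weierstrass approximation. For each $u\neq0$, evaluation at $u$ is a surjective affine map to $\Par$. As $Z$ has codimension at least $2$, condition (2) holds on a dense Zariski open set. So some rational point satisfies both.
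\end{proof}

Fix such a map. Then $P(u)$ is smooth for all but finitely many $u$. Let $\theta_1,\dots,\theta_s$ represent the Galois orbits of the values $u\in\overline\Q$ for which $P(u)$ has a special solution. None of them is $0$ or $1$. Let $R\in\Q[T]$ be the product of their minimal polynomials, and put $E_j=\Q(\theta_j)$.

By Proposition~\ref{prop:codim2}(1), the special solution of $P(\theta_j)$ is unique, hence defined over $E_j$. Either $x\neq0$ and $q=-a_j\ell^2$, or $x=0$ and $q$ is proportional to $\ell^2-a_j\ell'^2$, where $a_j\in E_j^\times$ and the linear forms are independent. The solution is split over exactly those extensions of $E_j$ that contain
$$
N_j=E_j(\sqrt{a_j}).
$$
Proposition~\ref{prop:curve}(1) now yields the key fact:
\begin{equation}\label{eq:key}
\text{every real place of $E_j$ at which $0<\theta_j<1$ remains real in $N_j$.}
\end{equation}

We choose a finite set $S$ of primes, containing $2$, so large that the following hold.
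\begin{enumerate}
\item[\textit{A}] The coefficients of $P$ and $R$ lie in $\Z[1/S]$. The discriminant of $R$ and the value $R(0)$ are units in this ring.
\item[\textit{B}] Let $p\notin S$ and $\bar u\in\PP^1(\overline\F_p)$, and suppose that $P(\bar u)$ has a special solution. Then $\bar u$ is the image of some $\theta_j$ under a homomorphism $O_{E_j}[1/S]\to\overline\F_p$, with kernel $\mathfrak p$, say. The special solution is unique, and it is split over the residue field of any prime of $N_j$ above $\mathfrak p$.
\item[\textit{C}] The family of the $X_{P(u)}^{\sm}$ extends to a smooth scheme over $\PP^1_{\Z[1/S]}$ whose fiber over any point with values in a finite field $F$ has an $F$-point.
\end{enumerate}
For \textit{B}, spread out the scheme of special solutions over $\PP^1$, which is finite over $\Q$. For \textit{C}, the fiber over $0$ has a rational point by Example~\ref{ex:P0}, and the other fibers are geometrically irreducible by Proposition~\ref{prop:codim2}(2). Both facts spread out. The Lang--Weil estimates \cite{lw}, which are uniform in families, then provide points in all large characteristics.

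\subsection{A criterion}

We normalize the absolute value at a place $w$ of a number field so that it extends the usual real or $p$-adic absolute value on $\Q$.

\begin{theorem}\label{thm:criterion}
There is a $\delta>0$ with the following property. Let $K$ be a number field, and let $u\in K$ be such that $P(u)$ is smooth and:
\begin{enumerate}
\item $|u-1|_w<\delta$ at every real place $w$;
\item $|u|_w<\delta$ at every place $w$ above $S$;
\item whenever the reduction of $u$ at a finite place not above $S$ is the image of $\theta_j$ under a homomorphism with kernel $\mathfrak p$, as in \textit{B}, the prime $\mathfrak p$ lies below a prime of $N_j$ of degree one over $\Q$.
\end{enumerate}
Then $X=X_{P(u)}$ has points over all completions of $K$, and every finite extension $K'$ of $K$ with $X(K')\neq\varnothing$ has even degree over $\Q$.
\end{theorem}

\begin{proof}
Choose $\delta<1$ so that $P(u)\in\Omega$ for real $u$ with $|u-1|<\delta$. The family of the $X_{P(u)}^{\sm}$ is smooth and has a rational point over $u=0$. So for each $p\in S$ it has a section given by power series over $\Q_p$ that converge near $0$. Shrink $\delta$ so that, for $p\in S$ and $|u|_p<\delta$, these series converge and the coordinates of $P(u)-P_0$ have absolute value less than $1$.

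Then $X$ has points at the real places by Theorem~\ref{thm:real}, at the places above $S$ by the choice of $\delta$, and at the other finite places by \textit{C} and Hensel's lemma.

Now let $z\in X(K')$, and let $w$ be a finite place of $K'$. If $w$ is above $S$, then $P(u)$ reduces to $P_0$, which has no special solution. If $w$ is not above $S$, then $P(u)$ or $u^{-h}P(u)$ is integral and reduces to $P(\bar u)$. By \textit{B} and (3), any special solution of $P(\bar u)$ is split over the prime field, whose characteristic is odd. In both cases Theorem~\ref{thm:finite} shows that $\alpha(z)$ vanishes at $w$. At every real place of $K'$, the class $\alpha(z)$ has invariant $1/2$ by Theorem~\ref{thm:real}. The reciprocity law for $\Br(K')$ shows that $K'$ has an even number of real places. Hence $[K':\Q]$ is even.
\end{proof}

\subsection{Choice of a closed point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
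Write $n=2m-4$ with $m\geq4$ even. By Theorem~\ref{thm:fano}, it suffices to find $u$ of odd degree over $\Q$ satisfying the hypotheses of Theorem~\ref{thm:criterion} with $K=\Q(u)$.

Put $d=2\deg R+1$. Let $M$ be a product of powers of the primes in $S$ with $|M|_p<\delta^d$ for all $p\in S$, and let $M'$ be a large power of $M$. By Dirichlet's theorem for ray classes, there exists $\xi_j\in O_{N_j}$ that is congruent to $1$ modulo $M'$, has any prescribed signs at the real places, and generates a prime ideal of degree one. Let $\eta_j\in O_{E_j}$ be its norm, which generates the prime below. By \eqref{eq:key}, we can choose the signs so that $\eta_j$ is negative at exactly those real places of $E_j$ where $0<\theta_j<1$.

Let $g\in\Q[T]$ be the polynomial of degree less than $\deg R$ with $g(\theta_j)=\theta_j^d(\eta_j-1)$ for all $j$. By \textit{A} we have $\Z[1/S][T]/(R)=\prod O_{E_j}[1/S]$, so $g$ has coefficients in $\Z[1/S]$. For $p\in S$, these coefficients tend to zero $p$-adically as $M'$ grows. We may thus assume that $g\in M\Z[T]$. For a positive integer $N$ with $NR^2\in M\Z[T]$, set
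$$
\Phi=T^d+g+N(T-1)R^2\in\Z[T].
$$
Then $\Phi$ has degree $d$, and
$$
\Phi\equiv T^d \pmod M,\qquad \Phi(\theta_j)=\theta_j^d\eta_j .
$$
Since $d$ is odd, $\Phi$ has a root $u$ of odd degree over $\Q$. We check that $u$ satisfies the hypotheses when $N$ is large.

At a real root $\theta$ of $R$, the value of $T^d+g$ has the sign of $\theta-1$, by the choice of the $\eta_j$. So $T^d+g$ has the sign of $T-1$ near these roots, and also near $\pm\infty$. What remains of $\R\smallsetminus(1-\delta,1+\delta)$ is a compact set on which $(T-1)R^2$ does not vanish. Hence, for large $N$, all real roots of $\Phi$ lie in $(1-\delta,1+\delta)$. This is (1).

The congruence modulo $M$ shows that $u$ is integral at every $w$ above $S$, and then that $|u|_w^d\leq|M|_w$. This is (2).

In the situation of (3), the element $\Phi(\theta_j)=\theta_j^d\eta_j$ maps to $\Phi(\bar u)=0$. Since $\theta_j$ is an $S$-unit, $\mathfrak p$ is generated by $\eta_j$, so it lies below $(\xi_j)$.

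Finally, let $a\in\overline\Q$ be one of the finitely many values for which $P(a)$ is not smooth. Then $a\neq1$. If $R(a)=0$, then $\Phi(a)\neq0$. If $R(a)\neq0$, then $\Phi(a)=0$ for at most one $N$. So $P(u)$ is smooth for large $N$. This proves the unconditional statement.

Now assume Hypothesis H: finitely many irreducible polynomials in $\Z[T]$ with positive leading coefficients, whose product has no fixed prime divisor, take prime values simultaneously at infinitely many positive integers. Choose a positive integer $M$ such that $|M|_p<\delta$ for $p\in S$ and such that each $M(1-\theta_j^{-1})$ lies in the conductor ideal of $N_j/E_j$. For a positive integer $t$, put
$$
u=\frac{Mt}{1+Mt},\qquad \eta_j=1+Mt(1-\theta_j^{-1})=(1+Mt)\,\frac{\theta_j-u}{\theta_j}.
$$
The norm of $\eta_j$ to $\Q$ is an irreducible integer polynomial in $t$ with constant term $1$. So there are arbitrarily large $t$ for which every $\eta_j$ generates a prime of $E_j$ of degree one. The element $\eta_j$ is congruent to $1$ modulo the conductor, and it is negative only at real places where $0<\theta_j<1$. By \eqref{eq:key} and Artin reciprocity, $(\eta_j)$ splits completely in $N_j$. Any prime $\mathfrak p$ as in (3) contains $\eta_j$, so (3) holds. Condition (2) is clear, while (1) and the smoothness of $P(u)$ hold for large $t$. Hence we can take $K=\Q$.
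\end{proof}

\begin{remark}
The proof shows that the local invariants of $\alpha$ add up to $1/2$ at every adelic point of $X$. Since the algebraic Brauer classes on $X$ are constant, $\alpha$ remains nonzero over $\overline K$. In particular, $H^3(X(\C),\Z)$ has nontrivial $2$-torsion.
\end{remark}

\subsection{A question}

The parity of $m$ is used in Proposition~\ref{prop:beta1} in an essential way, and the field extension serves to control the primes at which $u$ meets a root of $R$. Our argument leaves the following open.

\begin{question}
Does Theorem~\ref{thm:main} hold unconditionally with $K=\Q$? Does it hold in every dimension $n\geq4$?
\end{question}

\end{document}
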